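\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rlim}{R^1\varprojlim}
\newcommand{\eps}{\varepsilon}

\title[Sites whose Galois theory is absolute]
{Sites whose Galois theory is absolute, and a converse to the
Mittag-Leffler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

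\begin{document}

\begin{abstract}
A surjective projective system of groups has trivial first derived
limit if the groups are finite or if the index set is countable. We
find the weakest absolute condition with this consequence, for
arbitrary groups and index sets: the limit maps onto each group and is
a product of discrete spaces as a uniform space. The condition is
equivalent to triviality in every forcing extension. We prove this
equivalence in ZFC for countable groups, and from a Woodin cardinal for
all groups. We also obtain a non-abelian form of Shelah's solution of
the Whitehead problem.

We then determine the optimal replacement for the cardinality
conditions in the Galois theory of $Y$-sites of Kondo and Yasuda.
\end{abstract}

\maketitle

\section{Introduction}
The problem is explained in Section~\ref{sec:motivation}. Our theorems
are stated in Section~\ref{sec:intro groups} for projective systems of
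groups and in Section~\ref{sec:intro sites} for sites.
Section~\ref{sec:earlier} compares them with earlier work,
Section~\ref{sec:open} records what is left open, and
Section~\ref{sec:contents} describes the remaining sections.

\subsection{}\label{sec:motivation}
The Galois theory of a field rests on three facts. A separable closure
exists, it is unique up to isomorphism, and \'etale sheaves are the
smooth sets of its automorphism group. Kondo and Yasuda \cite{KY} prove
these three facts for a class of sites called $Y$-sites. The separable
closure is replaced by a {\it grid}, and the group by the {\it absolute
Galois monoid} of the grid. They assume one of two cardinality
conditions: roughly, the Galois groups are finite, or there is a
countable cofinal family of coverings. Without such a condition, each
of the three facts can fail.

The question of necessary conditions is raised in
\cite[Section 19]{KY}, where it is translated into the language of
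non-abelian derived limits. This leads to a basic question.
\begin{quote}
Which projective systems of groups $G$, with surjective transition
maps, have trivial $\Rlim G$?
\end{quote}
The cardinality conditions are the two classical partial answers,
namely compactness and the Mittag-Leffler theorem.

Taken literally, the question contains the Whitehead problem, which ZFC
does not decide (Section~\ref{sec:whitehead}). The two classical
conditions, however, are {\it absolute}: once true, they remain true
when the universe of sets is enlarged. We show that among absolute
conditions the question has a complete and simple answer.

\subsection{}\label{sec:intro groups}
By a {\it system} we mean a projective system $G=(G_i)_{i\in I}$ of
groups, indexed by a non-empty directed poset, whose transition maps
$G_j\to G_i$ ($i\le j$) are surjective. The pointed set $\Rlim G$ is
the set of isomorphism classes of $G$-torsors. It is trivial when every
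$G$-torsor has a non-empty limit.

We say that $G$ is {\it of product type} if $\varprojlim G$ maps onto
every $G_i$ and is isomorphic, as a uniform space, to a product of
discrete spaces. The isomorphism need not respect the group law. We say
that $I$ is {\it constructible} if it has a well-ordering in which each
$G_i$ is `linearly disjoint from the earlier groups over finitely many
of them' (Definition~\ref{defn:construction}).

An {\it operation} on a set $W$ is a function $f$ from the non-empty
finite subsets of $W$ to the countable subsets of $W$. A subset $K$ is
{\it $f$-closed} if $f(E)\subset K$ for all non-empty finite
$E\subset K$. A property holds for {\it almost all} $K\subset I$ if,
for some operation $f$ on $I$, it holds for all non-empty $f$-closed
$K$. For example, almost all $K$ are directed. We write $G|K$ for the
restriction of $G$ to $K$. When we pass to a forcing extension, the
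sets $I$ and $G_i$ are kept fixed, and only the torsors and their
limits are recomputed. The ground model counts as a forcing extension.

Our main theorem is the following.

\begin{thm}\label{thm:main}
For a system $G$, the following conditions are equivalent.
\begin{enumerate}
\item $G$ is of product type.
\item $I$ is constructible.
\item For almost all $K\subset I$, the set $\Rlim G|K$ is trivial in
every forcing extension.
\end{enumerate}
They imply:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\Rlim G$ is trivial in every forcing extension.
\end{enumerate}
Suppose that all $G_i$ are countable, or that there is a Woodin
cardinal greater than $|I|$ and all $|G_i|$. Then the four conditions
are equivalent.
\end{thm}

Recall that a $\Sigma_1$ formula of set theory consists of an
existential quantifier followed by a formula with bounded quantifiers.
Such formulas persist to larger universes, and this is what we mean by
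an absolute condition. Finiteness of the groups, countable cofinality
of $I$, and constructibility are all $\Sigma_1$. The next theorem needs
neither countability nor a large cardinal.

\begin{thm}\label{thm:sigma}
Let $\Phi$ be a $\Sigma_1$ formula. Suppose ZFC proves that every
system satisfying $\Phi$ has trivial $\Rlim$. Then every system
satisfying $\Phi$ is of product type.
\end{thm}

Under G\"odel's axiom $V=L$, forcing can be removed from the statement.

\begin{thm}\label{thm:L}
Assume $V=L$. A system $G$ of countable groups is of product type if
and only if $\Rlim G|K$ is trivial for almost all $K\subset I$.
\end{thm}

This equivalence fails under Martin's axiom with
$2^{\aleph_0}>\aleph_1$, and for uncountable groups it fails in ZFC
(Section~\ref{sec:whitehead}).

\subsection{}\label{sec:intro sites}
Constructibility makes sense for the Galois coverings of an object of a
$Y$-site, even before a grid is known to exist
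(Definition~\ref{defn:site}). It is the optimal substitute for the
cardinality conditions.

\begin{thm}\label{thm:sites}
Let $(\cC,J)$ be a non-empty small $Y$-site.
\begin{enumerate}
\item Suppose that it is constructible at one object. Then it is
constructible at every object, and it has exactly one grid up to
isomorphism. The fiber functor is an equivalence from the topos to the
category of smooth sets of the absolute Galois monoid. These statements
remain true in every forcing extension.
\item Conversely, suppose that it has exactly one grid up to
isomorphism in every forcing extension. If the hom sets are countable,
or if there is a Woodin cardinal greater than the number of morphisms,
then the site is constructible.
\item Suppose that the site satisfies a $\Sigma_1$ condition which,
provably in ZFC, implies the existence and uniqueness of a grid for a
$Y$-site. Then the site is constructible.
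\end{enumerate}
\end{thm}

\subsection{Relations to earlier work}\label{sec:earlier}
Toposes of actions of topological groups and monoids are studied by
Caramello \cite{Car} and Rogers \cite{Rog}, who characterize them by
the presence of a suitable point. Our concern is when the site itself
guarantees the existence and uniqueness of such a point.

For projective sequences, converses to the Mittag-Leffler theorem are
classical; see Geoghegan \cite{Geo} and Emmanouil \cite{Emm}. For
uncountable abelian systems, Jensen \cite{Jen} and Pulita \cite{Pul}
give sufficient conditions. Lambie-Hanson and Momblona Rodr\'{\i}guez
\cite{LM} extend Emmanouil's theorem to index sets of cofinality
$\aleph_n$. Their theorem concerns the top derived limit
$R^{n+1}\varprojlim$ of modules, while ours concerns $\Rlim$ in every
cardinality.

The sufficiency of constructibility is a form of Ressayre's theorem on
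constructible models \cite[Section 10.4]{Poi}, and
Section~\ref{sec:constructions} adapts his argument. Related spectral
descriptions of topological groups are in \cite{Chi}. What is new here
is the necessity. Ulrich \cite{Ulr} showed that a unique atomic model
need not be constructible, and proved that a converse is consistent for
languages of size $\aleph_1$.

The closest results are those on the Whitehead problem, which is the
case of finitely generated free abelian $G_i$. In that case
Theorem~\ref{thm:L} is Shelah's theorem \cite{Sh74,Sh75}, and the
necessity in Theorem~\ref{thm:main} is the theorem of Bergfalk,
Lambie-Hanson and \v{S}aroch \cite{BLS} that a non-free group is not
Whitehead after adding Cohen reals. Those proofs rely on the fact that
subgroups of free abelian groups are free, so that a torsor on a
subsystem always extends. This fails for general systems, even abelian
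ones, and it is the main difficulty. We deal with it in two ways. In
Section~\ref{sec:family} we twist a section over a constructible
subsystem, which avoids all extension problems. In
Section~\ref{sec:countable} we add a generic torsor on the whole system
at once.

We borrow Shelah's singular compactness argument \cite{Sh75} in the
form given by Hodges \cite{Hod}. Our stationary chains are a version of
Shelah's $\lambda$-systems \cite[Chapter VII]{EM}. Standard facts on
forcing and on $\diamondsuit$ are in \cite{Jech}.

\subsection{On the remaining problems}\label{sec:open}
We do not know whether the Woodin cardinal can be removed from
Theorem~\ref{thm:main} for uncountable groups.

Theorem~\ref{thm:sites} treats the three facts of
Section~\ref{sec:motivation} together. We do not characterize the sites
for which some fiber functor is an equivalence. That property is
strictly weaker, as Section~\ref{sec:coherent} shows.

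\subsection{}\label{sec:contents}
In Section~\ref{sec:constructions} we define constructions, and in
Section~\ref{sec:product} we relate them to torsors and products.
Section~\ref{sec:critical} locates the failure of constructibility in
{\it critical} subsets. Section~\ref{sec:family}, the core of the
paper, builds a large family of torsors on a critical subset.
Theorems~\ref{thm:main}--\ref{thm:L} are proved in
Section~\ref{sec:proofs}, and Theorem~\ref{thm:sites} in
Section~\ref{sec:sites}. Section~\ref{sec:examples} contains examples,
and Section~\ref{sec:higher} an application to higher derived limits.

\section{Constructions}\label{sec:constructions}
We introduce supports and constructions and prove their formal
properties. From here through Section~\ref{sec:proofs}, $G$ is a system
indexed by $I$. The letters $D,E,F$, with or without decorations,
always denote finite subsets of $I$.

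\subsection{Supports}
For $X\subset I$, set $P_X=\prod_{i\in X}G_i$. Let $G_E\subset P_E$ be
the image of $G_k$, where $k$ is any upper bound of $E$. Let
$G_X\subset P_X$ be the group of those $g$ with $g|E\in G_E$ for all
$E\subset X$. Thus $G_I=\varprojlim G$. We let $G|X$ denote the system
$(G_E)_{E\subset X}$. If $X$ is directed, it is isomorphic to
$(G_i)_{i\in X}$ as a pro-group.

We write $U_F$ for the kernel of $G_E\to G_F$, where $E\supset F$ is
sufficiently large. An inclusion between products and intersections of
finitely many $U_F$ does not depend on $E$. We have
$U_{F\cup F'}=U_F\cap U_{F'}$. We often use Dedekind's law:
$L\cap MN=M(L\cap N)$ for normal subgroups $L,M,N$ with $M\subset L$.

\begin{defn}
A {\it support of $E$ over $X$} is a finite set $F\subset X$ such that
$U_F\subset U_EU_{F'}$ for all $F'\subset X$. We write $X\sqsubseteq Y$
if $X\subset Y$ and every finite subset of $Y$ has a support over $X$.
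\end{defn}

In other words, the image of $U_F$ in $G_E$ is the least among the
images of the $U_{F'}$. A support remains a support if we enlarge $F$
inside $X$, shrink $E$, or shrink $X$ to a set containing $F$.

\begin{lem}\label{lem:rules}
Let $F$ be a support of $E$ over $X$.
\begin{enumerate}
\item If $F\subset F'\subset X$, then $U_F=U_{E\cup F}U_{F'}$ and
$G_{E\cup F'}=G_{E\cup F}\times_{G_F}G_{F'}$.
\item If $D\subset E$, then $D\cup F$ is a support of $E$ over
$X\cup D$.
\item If $D\subset X$, then $D\cup F$ is a support of $D\cup E$ over
$X$.
\item If $X_1\subset X$, then a support of $F$ over $X_1$ is a support
of $E$ over $X_1$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), Dedekind's law gives
$U_F=U_F\cap U_EU_{F'}=U_{E\cup F}U_{F'}$. The fiber product follows,
since a group with normal subgroups $M,N$ such that $M\cap N=1$ is the
fiber product of its quotients by $M$ and $N$ over its quotient by
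$MN$. For $F'\subset X$ we have, in cases (2) and (3) respectively,
\[
U_{D\cup F}\subset U_D\cap U_EU_{F'}=U_EU_{D\cup F'},\qquad
U_{D\cup F}\subset U_D\cap U_EU_{D\cup F'}=U_{D\cup E}U_{D\cup F'}.
\]
If $F_1$ is a support of $F$ over $X_1$, then
$U_{F_1}\subset U_FU_{F'}\subset U_EU_{F'}$ for $F'\subset X_1$. This
proves (4).
\end{proof}

\subsection{Constructible sets}
\begin{defn}\label{defn:construction}
Let $X\subset Y\subset I$. A {\it construction of $Y$ over $X$}
consists of a well-ordering $\prec$ of $Y\setminus X$ and, for each
$i\in Y\setminus X$, a support $\sigma(i)$ of $\{i\}$ over
$X\cup\{j\mid j\prec i\}$. If one exists, $Y$ is {\it constructible
over $X$}. We omit ``over $X$'' when $X=\emptyset$. Given a
construction, a set $Z\subset Y$ is {\it closed} if $\sigma(i)\subset Z$
for all $i\in Z\setminus X$.
\end{defn}

Unions and intersections of closed sets are closed. By induction along
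$\prec$, every finite subset of $Y$ lies in a finite closed set.

\begin{lem}\label{lem:closed}
Fix a construction of $Y$ over $X$. Let $Z\supset X$ be closed and let
$E$ be finite and closed. Then $E\cap Z$ is a support of $E$ over $Z$.
\end{lem}
\begin{proof}
Every finite subset of $Z$ lies in a finite closed $F$ with
$E\cap Z\subset F\subset Z$. So it suffices to show that
$U_{E\cap F}\subset U_EU_F$ for all finite closed $E,F$ with
$E\cap X\subset F$. We use induction on $|(E\cup F)\setminus X|$. If
this is zero, then $E\subset F$ and the claim is clear.

Otherwise let $i$ be the $\prec$-largest element of
$(E\cup F)\setminus X$. The sets $E^-=E\setminus\{i\}$ and
$F^-=F\setminus\{i\}$ are closed, so
$U_{E\cap F}\subset U_{E^-}U_{F^-}$ by induction. The rest of the
argument is symmetric in $E$ and $F$, so assume $i\in E$. Then $E^-$ is
a support of $\{i\}$ over $E^-\cup F^-$, and Lemma~\ref{lem:rules}(1)
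gives $U_{E^-}=U_EU_{E^-\cup F^-}$. Hence
$U_{E\cap F}\subset U_EU_{F^-}$. If $i\notin F$ we are done. If
$i\in F$, then $U_{E\cap F}\subset U_{\{i\}}\cap U_EU_{F^-}=U_EU_F$.
\end{proof}

\begin{cor}\label{cor:formal}
The following statements hold.
\begin{enumerate}
\item If $X\subset Z\subset Z'$ are closed in a construction of $Y$
over $X$, then $Z\sqsubseteq Y$ and $Z'$ is constructible over $Z$.
\item If $X\sqsubseteq Y$ and $Y\setminus X$ is countable, then $Y$ is
constructible over $X$.
\item If $(Y_\alpha)$ is a continuous increasing chain and each
$Y_{\alpha+1}$ is constructible over $Y_\alpha$, then the union is
constructible over $Y_0$.
\item Let $s(i)\subset I$ be countable for each $i\in I$. Suppose that
$Z\sqsubseteq I$ whenever $s(i)\subset Z$ for all $i\in Z$. Then $I$ is
constructible.
\item A construction remains one in every forcing extension. If $I$ is
constructible in a ccc extension, then it is constructible.
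\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Lemma~\ref{lem:closed} to $Z$ and to the closed sets
$Z\cup\{j\in Z'\mid j\prec i\}$. For (2), enumerate $Y\setminus X$ in
type at most $\omega$ and use Lemma~\ref{lem:rules}(2). For (3),
concatenate the constructions. In (4), the sets $Z$ in question are
stable under unions, and each $i$ lies in a countable one. So $I$ is
the union of a continuous chain of such sets, starting with $\emptyset$
and having countable differences. Now use (2) and (3).

The notion of support is absolute, which gives the first part of (5).
Given a construction of $I$ in a ccc extension, there is a function $s$
in the ground model with countable values and $\sigma(i)\subset s(i)$.
By (1) it satisfies the hypothesis of (4).
\end{proof}

\section{Systems of product type}\label{sec:product}
We give a concrete description of torsors, and prove that
Conditions (1) and (2) of Theorem~\ref{thm:main} are equivalent and
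imply (3) and (4).

\subsection{Torsors}
A {\it torsor on $X$} is a family $z=(z_E)_{E\subset X}$ of left cosets
$z_E\in P_E/G_E$, compatible with the projections. The group $P_X$ acts
on these families from the left, and the set of orbits is $\Rlim G|X$.
Indeed, let $(T_E)$ be a right torsor under $G|X$ in the usual sense. A
choice of base points in the $T_{\{i\}}$ embeds each $T_E$ in $P_E$ as
a left coset, and a change of base points is the action of an element
of $P_X$.

A {\it section} of $z$ over $Z\subset X$ is an element $x\in P_Z$ with
$x|E\in z_E$ for all $E\subset Z$. If $x$ is a section over $Z$ and
$h\in G_Z$, then $xh$ is a section. For $x\in P_X$, we write $[x]$ for
the unique torsor on $X$ of which $x$ is a section. The trivial torsors
are those of the form $[x]$.

\begin{lem}\label{lem:extend}
Let $Y$ be constructible over $X$, and let $z$ be a torsor on $Y$. Then
every section over $X$ extends to a section over $Y$.
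\end{lem}
\begin{proof}
Suppose that $x$ is a section over $Z=X\cup\{j\mid j\prec i\}$, and set
$F=\sigma(i)$. As $z_{F\cup\{i\}}\to z_F$ is surjective, we can choose
$x_i\in G_i$ with $x|(F\cup\{i\})\in z_{F\cup\{i\}}$. By
Lemma~\ref{lem:rules}(1) we have
$z_{F'\cup\{i\}}=z_{F\cup\{i\}}\times_{z_F}z_{F'}$ for
$F\subset F'\subset Z$. So $x$ is now a section over $Z\cup\{i\}$. At
limit stages we take unions.
\end{proof}

Fix, in the ground model, a well-ordering of each $G_i$ and a
construction for each constructible pair. Taking the least possible
$x_i$ at every stage gives the {\it canonical extension} of a section.
It is defined by the same rule in every forcing extension.

\begin{cor}\label{cor:sufficient}
In Theorem~\ref{thm:main}, (2) implies (3) and (4).
\end{cor}
\begin{proof}
Fix a construction of $I$. Almost all subsets are closed, and so is $I$
itself. Closed sets are constructible in every forcing extension by
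Corollary~\ref{cor:formal}. Apply Lemma~\ref{lem:extend} with
$X=\emptyset$.
\end{proof}

\subsection{Products}
\begin{prop}\label{prop:product}
The system $G$ is of product type if and only if $I$ is constructible.
\end{prop}
\begin{proof}
Suppose that a construction is given. Let $\Delta_i$ be the kernel of
$G_{\sigma(i)\cup\{i\}}\to G_{\sigma(i)}$, and choose a bijection
$G_{\sigma(i)\cup\{i\}}\cong G_{\sigma(i)}\times\Delta_i$ over
$G_{\sigma(i)}$. For finite closed $E$ we obtain compatible maps
\begin{equation}\label{eq:coordinates}
G_E\longrightarrow\prod_{i\in E}\Delta_i .
\end{equation}
If $i$ is the $\prec$-largest element of $E$, then
\begin{equation}\label{eq:fiber}
G_E=G_{E\setminus\{i\}}\times_{G_{\sigma(i)}}G_{\sigma(i)\cup\{i\}}
\end{equation}
by Lemma~\ref{lem:rules}(1). So \eqref{eq:coordinates} is bijective, by
induction on $|E|$. The finite closed sets are cofinal. Hence $G_I$ is
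uniformly isomorphic to $\prod_{i\in I}\Delta_i$ and maps onto each
$G_E$.

Conversely, let $G$ be of product type, with a uniform isomorphism
$\phi\colon G_I\to\prod_{t\in T}\Delta_t$. Each $\phi(g)_t$ depends
only on $g|E(t)$ for some finite $E(t)\subset I$. Each $g_i$ depends
only on $\phi(g)|T(i)$ for some finite $T(i)\subset T$. Write
$T(X)=\bigcup_{i\in X}T(i)$ and $s(i)=\bigcup_{t\in T(i)}E(t)$. We
check the hypothesis of Corollary~\ref{cor:formal}(4).

Let $Z$ satisfy $s(i)\subset Z$ for all $i\in Z$. Given $E$, let
$F\subset Z$ be the union of the $E(t)$ for $t\in T(E)\cap T(Z)$. Let
$g\in G_I$ be trivial on $F$. Then $\phi(g)$ and $\phi(1)$ agree on
$T(E)\cap T(Z)$. So there is $h\in G_I$ such that $\phi(h)$ agrees with
$\phi(g)$ on $T(Z)$ and with $\phi(1)$ on $T(E)$. Then $h|E=1$ and
$h|Z=g|Z$. Since $G_I$ maps onto every $G_D$, this shows that
$U_F\subset U_EU_{F'}$ for all $F'\subset Z$.
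\end{proof}

\begin{lem}\label{lem:kernel}
Let $i\in I$ and $G'=(\Ker(G_k\to G_i))_{k\ge i}$. Then $G$ is of
product type if and only if $G'$ is.
\end{lem}
\begin{proof}
Put $H=G_I$ and $H'=\varprojlim G'$. A prodiscrete group $L$ with an
open normal subgroup $N$ is uniformly isomorphic to $(L/N)\times N$.

Suppose that $G$ is of product type. Choose a construction and a finite
closed $E$ containing $i$. By \eqref{eq:coordinates}, the kernel $N$ of
$H\to G_E$ is a product of discrete spaces. Hence so is
$H'\cong(H'/N)\times N$. The surjectivity condition for $G'$ follows
from that for $G$.

Suppose that $G'$ is of product type. The fibers of the maps
$G_k\to G_i$ over a fixed element form a $G'$-torsor, which is trivial
by Proposition~\ref{prop:product} and Corollary~\ref{cor:sufficient}.
So $H$ maps onto $G_i$, and therefore onto each $G_k$. Finally,
$H\cong G_i\times H'$ as a uniform space.
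\end{proof}

\section{Critical sets and stationary chains}\label{sec:critical}
This section is combinatorial. We show that a failure of
constructibility is witnessed along a regular cardinal, and we set up a
device for iterating this observation.

\subsection{Critical sets}
Fix subsets $X,W\subset I$, not necessarily disjoint, and an operation
$f$ on $W$. For $Z\subset Z'\subset W$, say that $Z'$ is {\it free over
$Z$} if $X\cup Z'$ is constructible over $X\cup Z$. Say that $Z$ is
{\it free} if it is free over $\emptyset$. The next lemma is an
instance of singular compactness. We include the proof, following
\cite{Hod}.

\begin{lem}\label{lem:singular}
Suppose that $\lambda=|W|$ is singular and that all $f$-closed subsets
of $W$ of smaller cardinality are free. Then $W$ is free.
\end{lem}
\begin{proof}
For an infinite cardinal $\mu<\lambda$, consider the following game
with subsets of $W$ of size at most $\mu$. In round $n<\omega$,
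Player~I chooses $Q^n$. Player~II then chooses
$Z^n\supset Q^n\cup Z^{n-1}$ free over $Z^{n-1}$, where
$Z^{-1}=\emptyset$. Player~II wins if she can always move. The game is
closed, hence determined.

Suppose that Player~I has a winning strategy. Build a continuous chain
$(W_\alpha)_{\alpha<\mu^+}$ of $f$-closed sets of size at most $\mu$,
such that $W_0$ contains his first move and $W_{\alpha+1}$ contains his
replies to all legal finite sequences from
$\{W_\beta\mid\beta\le\alpha\}$. The union is free, since
$\mu^+<\lambda$. In a construction witnessing this, $X\cup W_\alpha$ is
closed for a club of $\alpha$. By Corollary~\ref{cor:formal}(1),
Player~II defeats the strategy by playing such $W_\alpha$ in increasing
order. Hence Player~II has a winning strategy.

Let $\kappa=\mathrm{cf}\,\lambda$. Let $(\mu_\xi)_{\xi<\kappa}$ be a
continuous increasing sequence of cardinals with $\mu_0\ge\kappa$ and
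supremum $\lambda$. We play the games for all $\mu_\xi$ at once, with
Player~II using winning strategies. As first moves, take sets $Q^0_\xi$
of size $\mu_\xi$ with union $W$. After round $n$, enumerate
$Z^n_\xi=\{a^n_{\xi,\nu}\mid\nu<\mu_\xi\}$, and choose a construction
of $X\cup Z^n_\xi$ over $X$ that prolongs the one chosen in round
$n-1$. Let $Q^{n+1}_\xi$ consist of:
\begin{itemize}
\item all $a^n_{\zeta,\nu}$ with $\zeta<\kappa$ and
$\nu<\min(\mu_\xi,\mu_\zeta)$;
\item the elements of $\sigma(i)\setminus X$ for
$i\in(Z^n_\xi\cap Z^n_{\xi+1})\setminus X$, where $\sigma$ belongs to
the construction of $X\cup Z^n_{\xi+1}$.
\end{itemize}
Set $Z_\xi=\bigcup_nZ^n_\xi$. Each $Z_\xi$ is free, by the union of the
chosen constructions. The first clause makes the chain $(Z_\xi)$
increasing and continuous. The second makes $X\cup Z_\xi$ closed in the
construction of $X\cup Z_{\xi+1}$. So $W$ is free by
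Corollary~\ref{cor:formal}(1) and (3).
\end{proof}

\begin{defn}
A {\it critical chain over $X$} is a continuous increasing chain
$(W_\alpha)_{\alpha<\kappa}$ of free sets, with $\kappa$ regular and
uncountable, such that $W_0=\emptyset$, $|W_\alpha|<\kappa$, and
$W_{\alpha+1}$ is not free over $W_\alpha$ for stationarily many
$\alpha$. A subset of $I$ is {\it critical} if it is the union of a
critical chain over $\emptyset$.
\end{defn}

\begin{cor}\label{cor:critical}
Suppose that $X\sqsubseteq X\cup W$ and that $W$ is not free. Then
there is a critical chain over $X$ consisting of $f$-closed subsets of
$W$. In particular, if $I$ is not constructible, then for every
operation $f$ on $I$ there is an $f$-closed critical set.
\end{cor}
\begin{proof}
Choose an $f$-closed subset of $W$ that is not free and has the least
possible cardinality $\kappa$. By Corollary~\ref{cor:formal}(2) and
Lemma~\ref{lem:singular}, $\kappa$ is uncountable and regular. Write
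the set as the union of a continuous chain $(W_\alpha)_{\alpha<\kappa}$
of smaller $f$-closed sets with $W_0=\emptyset$. These sets are free.

Let $T$ be the set of $\alpha$ for which some $W_{\beta(\alpha)}$ with
$\beta(\alpha)>\alpha$ is not free over $W_\alpha$. By
Corollary~\ref{cor:formal}(3), $T$ is stationary. Let $C$ be the club
of ordinals closed under $\beta$. Then the subchain indexed by the club
$C\cup\{\beta(\alpha)\mid\alpha\in C\cap T\}$ is critical.
\end{proof}

\subsection{Stationary chains}
A {\it marked chain from $X$ to $Y$} is a continuous, weakly increasing
chain $(Z_\eta)_{\eta\le\rho}$ with $Z_0=X$ and $Z_\rho=Y$, together
with a set $S\subset\rho$ of {\it marked} indices.

\begin{defn}\label{defn:stationary}
The {\it stationary chains} form the smallest class of marked chains
with the following properties.
\begin{enumerate}
\item A chain with a single step, which is marked, is stationary.
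\item A stationary chain remains so if an unmarked step is appended.
\item Let $\kappa$ be regular and uncountable, and let
$(Y_\alpha)_{\alpha\le\kappa}$ be a continuous chain with
$|Y_\alpha\setminus Y_0|<\kappa$ for $\alpha<\kappa$. Suppose that a
marked chain from $Y_\alpha$ to $Y_{\alpha+1}$ is given for each
$\alpha$, and is stationary for all $\alpha$ in a stationary set
$T\subset\kappa$. Then the concatenation is stationary.
\end{enumerate}
\end{defn}

By induction, a stationary chain remains stationary if a fixed set is
added to all of its members.

\begin{lem}\label{lem:predict}
Let $((Z_\eta),S)$ be a stationary chain from $X$ to $Y$.
\begin{enumerate}
\item Let $s(i)$ be a countable set for each $i\in Y\setminus X$. Then
there is $\eta\in S$ such that $s(i)$ is disjoint from
$Z_{\eta+1}\setminus Z_\eta$ for all $i\in Z_\eta\setminus X$.
\item Assume $V=L$. Then there are functions
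$v_\eta\colon Z_\eta\setminus X\to\omega$, for $\eta\in S$, such that
every function $Y\setminus X\to\omega$ extends some $v_\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on Definition~\ref{defn:stationary}. Only its third
clause needs an argument. For (1), choose $\alpha\in T$ such that
$s(i)\cap Y\subset Y_\alpha$ for all $i\in Y_\alpha\setminus X$. This
is possible because the condition holds on a club. Then apply the
induction hypothesis to the chain from $Y_\alpha$ to $Y_{\alpha+1}$.

For (2), Jensen's principle $\diamondsuit_\kappa(T)$ gives functions
$u_\alpha\colon Y_\alpha\setminus X\to\omega$, for $\alpha\in T$, such
that every function $Y\setminus X\to\omega$ extends some $u_\alpha$.
For a marked index in the $\alpha$-th chain with $\alpha\in T$, take
the union of $u_\alpha$ and the function given by the induction
hypothesis. For the other marked indices, take any function.
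\end{proof}

\section{A family of torsors on a critical set}\label{sec:family}
We construct the torsors used in the converse statements. Each marked
step of a stationary chain carries a parameter in $2^\omega$, and the
parameter is detected by adding finitely many indices.

\subsection{The statement}
\begin{prop}\label{prop:family}
Let $K\subset I$ be critical. Then there are a stationary chain
$((L_\eta),S)$ from $\emptyset$ to $K$, non-empty finite sets
$E_\eta\subset L_{\eta+1}\setminus L_\eta$ for $\eta\in S$, and a rule
assigning a torsor $z(\eps)$ on $K$ to each
$\eps=(\eps_\eta)\in(2^\omega)^S$, with the following property.
\begin{quote}
$(*)$ If $\eta$ is the least index with $\eps_\eta\ne\eps'_\eta$, then
$z(\eps)$ and $z(\eps')$ have different restrictions to
$L_\eta\cup E_\eta$.
\end{quote}
The same rule applies, and satisfies $(*)$, in every forcing extension.
\end{prop}

The proof is given in Section~\ref{sec:family proof}. In
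Sections~\ref{sec:pair} and~\ref{sec:witness} we fix constructible sets
$A\subset B$ such that $B$ is not constructible over $A$. We also fix
constructions of $A$ and of $B$.

\subsection{A stationary chain for a pair}\label{sec:pair}
Call $Z\subset B$ {\it doubly closed} if $Z$ is closed in $B$ and
$A\cap Z$ is closed in $A$. Call it {\it admissible} if, in addition,
each finite subset of $Z$ has a support over $A$ that is contained in
$Z$. The empty set is admissible, and so is the union of a chain of
admissible sets.

Let $Z$ be admissible and $D,E\subset Z$. Let $F^*\subset A\cap Z$ be a
support of $D\cup E$ over $A$. Then Lemma~\ref{lem:rules}(2) gives
\begin{equation}\label{eq:inside}
U_EU_{D\cup F^*}\subset U_EU_{D\cup F}\qquad\text{for all }F\subset A.
\end{equation}

\begin{lem}\label{lem:pair}
Let $X\subset Y$ be admissible, and suppose that $A\cup Y$ is not
constructible over $A\cup X$. Then there is a stationary chain
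$(Z_\eta)$ of admissible sets from $X$ to $Y$ such that
$A\cup Z_\eta\not\sqsubseteq A\cup Z_{\eta+1}$ for all marked $\eta$.
\end{lem}
\begin{proof}
We use induction on $|Y\setminus X|$. If
$A\cup X\not\sqsubseteq A\cup Y$, take the chain with one marked step.
So assume that $A\cup X\sqsubseteq A\cup Y$.

Each $E\subset Y\setminus X$ has a support $D\cup F$ over $A\cup X$,
with $D\subset X$ and $F\subset A$. By \eqref{eq:inside}, the set
$\tau(E)=D\cup F^*$ is such a support contained in $Y$. Define an
operation on $Y\setminus X$ by letting $f(E)$ consist of those elements
outside $X$ that lie in $\tau(E)$, or in $\sigma(i)$ for some $i\in E$
in one of the two constructions.

We claim that $X\cup W$ is admissible if $W$ is $f$-closed. It is
clearly doubly closed. Let $D\subset X$ and $E\subset W$, and set
$F=\tau(E)$ (with $\tau(\emptyset)=\emptyset$). Then
$F\subset X\cup(A\cap W)$. By Lemma~\ref{lem:rules}(3), $D\cup F$ is a
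support of $D\cup E$ over $A\cup X$. Let $F_1\subset A\cap X$ be a
support of $D\cup(F\cap X)$ over $A$. By Lemma~\ref{lem:rules}(3),
$F_1\cup(F\cap A)$ is a support of $D\cup F$ over $A$. By
Lemma~\ref{lem:rules}(4), it is also a support of $D\cup E$ over $A$.
It lies in $X\cup W$, which proves the claim.

Corollary~\ref{cor:critical} gives a critical chain
$(W_\alpha)_{\alpha<\kappa}$ over $A\cup X$ of $f$-closed subsets of
$Y\setminus X$. For stationarily many $\alpha$, the induction
hypothesis applies to $X\cup W_\alpha\subset X\cup W_{\alpha+1}$. For
the other $\alpha$, take one unmarked step. Concatenate these chains,
and append an unmarked step ending at $Y$.
\end{proof}

\begin{cor}\label{cor:pair}
There is a stationary chain $(Z_\eta)$ of doubly closed sets from
$\emptyset$ to $B$ such that, for each marked $\eta$:
\begin{enumerate}
\item $Z_{\eta+1}$ is admissible or equal to $B$;
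\item some finite $E_\eta\subset Z_{\eta+1}\setminus(A\cup Z_\eta)$ has
no support over $A\cup Z_\eta$.
\end{enumerate}
\end{cor}
\begin{proof}
If $A\sqsubseteq B$, then $B$ is admissible, and we apply
Lemma~\ref{lem:pair} to $\emptyset\subset B$. Otherwise take the chain
with one marked step. By Lemma~\ref{lem:rules}(3), a finite set with no
support over $A\cup Z_\eta$ still has none after its elements in
$A\cup Z_\eta$ are removed.
\end{proof}

\subsection{Elements that do not extend}\label{sec:witness}
Fix a marked index $\eta$ of this chain. Write $Z=Z_\eta$,
$Z'=Z_{\eta+1}$ and $E=E_\eta$.

\begin{lem}\label{lem:witness}
Let $F_0\subset A\cap Z'$. Then there are $D\subset Z$, a set $F$
closed in $A$ with $F_0\subset F\subset A\cap Z'$, and
$h\in G_{(A\cap Z)\cup F}$ such that:
\begin{enumerate}
\item $h$ is trivial on $(A\cap Z)\cup F_0$;
\item the element of $P_{D\cup E\cup F}$ that equals $h$ on $F$ and $1$
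on $D\cup E$ does not belong to $G_{D\cup E\cup F}$.
\end{enumerate}
\end{lem}
\begin{proof}
As $Z$ is closed in $B$, the set $E\cup F_0$ has a support $D_0$ over
$Z$. The set $D_0\cup F_0$ is not a support of $E$ over $A\cup Z$. So
there are $D\subset Z$ and $F\subset A$ with
\[
U_{D_0\cup F_0}\not\subset U_EU_{D\cup F}.
\]
We may assume that $F\subset A\cap Z'$. This is automatic if $Z'=B$,
and follows from \eqref{eq:inside} otherwise. Enlarging $F$ and then
$D$, we may also assume that $F$ is closed in $A$, that $F_0\subset F$,
and that $F\cap Z\subset D$.

By Lemma~\ref{lem:rules}(2) we have
$U_{D_0\cup F_0}\subset U_EU_{D\cup F_0}$. Hence there is
$u\in G_{D\cup E\cup F}$ that lies in $U_{D\cup F_0}$ but not in
$U_EU_{D\cup F}$. The latter condition says that the element equal to
$u$ on $D\cup F$ and to $1$ on $E$ is not in $G_{D\cup E\cup F}$.

Let $h$ equal $u$ on $F$ and $1$ on $A\cap Z$. This is well defined
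because $F\cap Z\subset D$. By Lemma~\ref{lem:closed}, applied in $A$,
the set $F\cap Z$ is a support of $F$ over $A\cap Z$. So
$h\in G_{(A\cap Z)\cup F}$ by Lemma~\ref{lem:rules}(1).
\end{proof}

We apply the lemma repeatedly, starting with $F_{\eta,0}=\emptyset$.
From the input $F_{\eta,n}$ we obtain $D_{\eta,n}$, $F_{\eta,n+1}$ and
$h_{\eta,n}$. The sets
\[
C_{\eta,n}=(A\cap Z_\eta)\cup F_{\eta,n}
\]
are closed in $A$, and $h_{\eta,n}\in G_{C_{\eta,n+1}}$ is trivial on
$C_{\eta,n}$.

\subsection{Proof of Proposition~\ref{prop:family}}
\label{sec:family proof}
\subsubsection{Step 1: extension from $A$ to $B$}
Let $z$ be a torsor on $A$, and let $\eps_\eta\in2^\omega$ be given for
each marked index $\eta$ of the chain in Corollary~\ref{cor:pair}.
Consider the chain $(A\cap Z_\eta)$. At each marked step, insert the
sets $C_{\eta,n}$ and their union. We obtain a continuous chain of
closed subsets of $A$. Each member is constructible over the earlier
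ones by Corollary~\ref{cor:formal}(1).

We define a section $x$ of $z$ over $A$ by recursion along this chain.
At the step from $C_{\eta,n}$ to $C_{\eta,n+1}$, take the canonical
extension and multiply it on the right by $h_{\eta,n}^{\eps_\eta(n)}$.
At all other steps take the canonical extension, and at limits take the
union. Extend $x$ to $\bar x\in P_B$ by $1$ on $B\setminus A$, and set
$z^\eps=[\bar x]$. This is a torsor on $B$ that restricts to $z$.

Suppose that $\eps$ and $\eps'$ first differ at $\eta$, and that
$\eps_\eta$ and $\eps'_\eta$ first differ at $n$. Say
$\eps_\eta(n)=0$. The corresponding sections satisfy $x'=xh_{\eta,n}$
on $C_{\eta,n+1}$. The set $D_{\eta,n}\cup E_\eta$ meets $A$ only
inside $A\cap Z_\eta$. So $\bar x^{-1}\bar x'$ equals $h_{\eta,n}$ on
$F_{\eta,n+1}$ and $1$ on $D_{\eta,n}\cup E_\eta$. By
Lemma~\ref{lem:witness}(2), the torsors $z^\eps$ and $z^{\eps'}$ differ
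on $D_{\eta,n}\cup E_\eta\cup F_{\eta,n+1}$. Hence
\begin{equation}\label{eq:differ}
z^\eps|(A\cup Z_\eta\cup E_\eta)\ne
z^{\eps'}|(A\cup Z_\eta\cup E_\eta).
\end{equation}

\subsubsection{Step 2: iteration}
Let $(K_\alpha)_{\alpha<\kappa}$ be a critical chain over $\emptyset$
with union $K$. If $K_{\alpha+1}$ is not constructible over $K_\alpha$,
apply the above with $A=K_\alpha$ and $B=K_{\alpha+1}$, and take the
stationary chain $(A\cup Z_\eta)$ from $K_\alpha$ to $K_{\alpha+1}$.
For the other $\alpha$, take one unmarked step. Let $((L_\eta),S)$ be
the concatenation. It is stationary.

We define $z(\eps)$ on $K_\alpha$ by recursion. In the first case we
pass from $K_\alpha$ to $K_{\alpha+1}$ by Step~1. In the second case we
take the canonical section $x$ over the constructible set $K_\alpha$,
extend it by $1$ to $\bar x$, and use $[\bar x]$. At limits we take the
union. The restriction of $z(\eps)$ to $K_\alpha$ depends only on the
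parameters belonging to the earlier chains. So $(*)$ follows from
\eqref{eq:differ}. All choices were made in the ground model and are
independent of $\eps$, so the argument is valid in every forcing
extension.
\qed

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:sigma}
and~\ref{thm:L}}\label{sec:proofs}
We choose the parameter $\eps$ generically in Section~\ref{sec:cohen},
and by prediction in Section~\ref{sec:diamond}.
Sections~\ref{sec:reflection} and~\ref{sec:countable} treat the whole
index set.

\subsection{Cohen reals}\label{sec:cohen}
\begin{prop}\label{prop:cohen}
Let $K$ be critical and let $\theta\ge|K|$ be a cardinal. After adding
$\theta$ Cohen reals, $\Rlim G|K$ has at least $\theta$ elements.
\end{prop}
\begin{proof}
We use the notation of Proposition~\ref{prop:family}. The sets $E_\eta$
are disjoint and non-empty, so $|S|\le\theta$. We may therefore force
with the finite partial functions $\theta\times S\times\omega\to2$.
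This adds $\eps^t\in(2^\omega)^S$ for $t<\theta$. Suppose that a
condition $p$ forces $z(\eps^t)=\dot g\,z(\eps^u)$, where $t\ne u$ and
$\dot g$ names an element of $P_K$.

For each $i\in K$, choose a maximal antichain $\mathcal A_i$ below $p$
whose members decide $\dot g_i$. It is countable. Let $s(i)$ be the
union of those $E_\eta$ for which some member of $\mathcal A_i$ has a
point $(t,\eta,n)$ in its domain. By Lemma~\ref{lem:predict}(1), there
is $\eta\in S$ such that no point $(t,\eta,n)$ occurs in any
$\mathcal A_i$ with $i\in L_\eta$.

Choose $q\le p$ deciding $\dot g|E_\eta$, and choose $n$ such that
$(t,\eta,n)$ is not in the domain of $q$. Let $H$ be a generic filter
containing $q$, and let $H'$ be obtained from it by changing the value
at $(t,\eta,n)$. Then $H'$ is generic, contains $q$, and generates the
same extension. The two filters give the same $\eps^u$ and the same
values of $\dot g$ on $L_\eta\cup E_\eta$. So they give the same
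restriction of $z(\eps^t)$ to $L_\eta\cup E_\eta$. This contradicts
$(*)$.
\end{proof}

Together with Corollary~\ref{cor:critical}, this shows that (3) implies
(2) in Theorem~\ref{thm:main}. By Section~\ref{sec:product},
Conditions (1), (2) and (3) are equivalent and imply (4).

\subsection{Proof of Theorem~\ref{thm:L}}\label{sec:diamond}
By the above and Corollary~\ref{cor:critical}, it suffices to find a
non-trivial torsor on each critical set $K$. As the groups are
countable, Lemma~\ref{lem:predict}(2) gives $v_\eta\in P_{L_\eta}$, for
$\eta\in S$, such that every element of $P_K$ extends some $v_\eta$.

We choose $\eps_\eta$ by recursion. Given the earlier values, call
$e\in2^\omega$ {\it excluded} if, for some $\eps'$ with these earlier
values and with $\eps'_\eta=e$, the torsor $z(\eps')$ has a section
over $L_\eta\cup E_\eta$ that extends $v_\eta$. A section over a set
determines the restriction of the torsor to that set. So by $(*)$, each
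of the countably many extensions of $v_\eta$ to $L_\eta\cup E_\eta$
excludes at most one $e$. Choose $\eps_\eta$ not excluded. Then no
section of $z(\eps)$ over $K$ extends any $v_\eta$. Hence $z(\eps)$ has
no section over $K$.
\qed

\subsection{Reflection}\label{sec:reflection}
Let $\gamma>\omega$ be a limit ordinal with $G\in V_\gamma$. For an
elementary submodel $N$ of $V_\gamma$ containing $G$, let $G^N$ be the
image of $G$ under the transitive collapse of $N$. It is a system
isomorphic to $(G_i\cap N)_{i\in I\cap N}$. We call a system
{\it critical} if its whole index set is critical.

\begin{lem}\label{lem:reflection}
Suppose that $I$ is not constructible. Then the set of $N$ for which
$G^N$ is critical is stationary: for every function
$\varphi\colon V_\gamma^{<\omega}\to V_\gamma$, some such $N$ is closed
under $\varphi$.
\end{lem}
\begin{proof}
Let $N(X)$ be the closure of $X\cup\{G\}$ under $\varphi$ and a set of
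Skolem functions. Set $f(E)=I\cap N(E)$. By
Corollary~\ref{cor:critical} there is an $f$-closed critical set $K$.
Then $N=N(K)$ satisfies $I\cap N=K$. By elementarity, a relation
$U_F\subset U_EU_{F'}$ among finite subsets of $K$ holds for $G^N$ if
and only if it holds for $G$. Criticality depends only on these
relations, so $G^N$ is critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Suppose that $G$ satisfies $\Phi$ and is not of product type. Choose
$\gamma$ such that $\Phi(G)$ holds in $V_\gamma$, and choose $N$ as in
Lemma~\ref{lem:reflection}. Then $\Phi(G^N)$ holds in the transitive
collapse of $N$. As $\Phi$ is $\Sigma_1$, it holds in every forcing
extension. So $\Rlim G^N$ is trivial in every forcing extension, which
contradicts Proposition~\ref{prop:cohen}.
\end{proof}

We use the following theorem of Woodin on the stationary tower
\cite[Chapter 2]{Lar}. Let $\delta$ be a Woodin cardinal, let
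$\gamma<\delta$, and let $a$ be a stationary set of subsets of
$V_\gamma$. Then in some forcing extension there is an elementary
embedding $j\colon V\to M$ such that $M$ is transitive, $M$ is closed
under sequences of length less than $\delta$, and the pointwise image
$j[V_\gamma]$ belongs to $j(a)$.

\begin{prop}\label{prop:woodin}
Suppose that $I$ is not constructible, and that there is a Woodin
cardinal $\delta$ greater than $|I|$ and all $|G_i|$. Then $G$ is
critical in some forcing extension.
\end{prop}
\begin{proof}
We may assume that $G\in V_\gamma$ with $\gamma<\delta$. Apply Woodin's
theorem to the stationary set of Lemma~\ref{lem:reflection}. The
transitive collapse of $j[V_\gamma]$ sends $j(G)$ to $G$. Hence $G$ is
critical in $M$. A critical chain witnessing this has length less than
$\delta$. By the closure of $M$, regularity and stationarity below
$\delta$ have the same meaning in $M$ and in the extension. So the
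chain is critical in the extension.
\end{proof}

\subsection{Countable groups}\label{sec:countable}
Suppose that all $G_i$ are countable. Let $\bP$ be the poset of pairs
$(D,c)$ with $c\in P_D/G_D$, where $(D',c')\le(D,c)$ if $D\subset D'$
and $c'$ projects to $c$. A generic filter gives a torsor $\dot z$ on
$I$.

Suppose that $(D,c)$ and $(D',c')$ have the same projection to
$D\cap D'$. Then any $x\in c$ agrees on $D\cap D'$ with some $y\in c'$,
and the coset of $x\cup y$ is a common extension. By the
$\Delta$-system lemma, $\bP$ and its powers with finite supports are
therefore ccc.

\begin{lem}\label{lem:generic}
Let $w$ be a torsor on $I$. If some condition $p_0$ forces
$\dot z=\dot g\,w$ with $\dot g\in P_I$, then $I$ is constructible.
\end{lem}
\begin{proof}
For $i\in I$, choose a maximal antichain $\mathcal A_i$ below $p_0$
whose members decide $\dot g_i$. Let $s(i)$ be the union of their
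domains. We check the hypothesis of Corollary~\ref{cor:formal}(4).
Let $Z$ satisfy $s(i)\subset Z$ for all $i\in Z$, and let $E$ be given.
Choose $p=(D,xG_D)\le p_0$ with $E\subset D$ that decides $\dot g|E$.
We show that $F=D\cap Z$ is a support of $E$ over $Z$.

Let $F\subset F'\subset Z$. Extend $p$ to a condition whose domain
contains $F'$ and which lies below a member of $\mathcal A_i$ for each
$i\in F'$. Let $q=(D',yG_{D'})$ be its projection to $Z$. The members
of these antichains have domains in $Z$, so $q$ still lies below them.
Thus $q$ decides $\dot g|F'$. We have $D\cap D'=F$, and we may choose
$y$ with $y|F=x|F$.

Let $h\in G_{D'}$ be trivial on $F$. The cosets of $x\cup y$ and of
$x\cup yh$ are conditions below both $p$ and $q$. So they force the
same value of $\dot g|(E\cup F')$, and hence the same value of
$\dot z_{E\cup F'}$. Therefore the element equal to $1$ on $E$ and to
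$h$ on $F'$ lies in $G_{E\cup F'}$. Since $G_{D'}\to G_{F'}$ is
surjective, this says that $U_F\subset U_EU_{F'}$.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:many}
Let $G$ be a system that is not of product type. Suppose that all $G_i$
are countable, or that there is a Woodin cardinal greater than $|I|$
and all $|G_i|$. Then for every set $\Lambda$ there is a forcing
extension in which $|\Rlim G|>|\Lambda|$.
\end{prop}
\begin{proof}
In the second case, apply Proposition~\ref{prop:woodin} and then
Proposition~\ref{prop:cohen}. In the first case, take an infinite
cardinal $\theta>|\Lambda|$ and force with the power $\bP^\theta$ with
finite supports. This preserves cardinals and adds torsors $z^t$ for
$t<\theta$. Each $z^t$ is $\bP$-generic over the ccc extension
generated by the others. If $z^t\cong z^u$ for some $u\ne t$, then $I$
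is constructible in that extension by Lemma~\ref{lem:generic}. This
contradicts Corollary~\ref{cor:formal}(5).
\end{proof}

\begin{rmk}
Surjectivity of the transition maps is no real restriction. Suppose
that an arbitrary projective system of groups has trivial $\Rlim$ in
every forcing extension. Collapse the groups and the index set to be
countable. A sequence of countable groups with trivial $\Rlim$
satisfies the Mittag-Leffler condition \cite{Geo}, and this condition
is absolute. So the given pro-group is isomorphic to the surjective
system of its stable images.
\end{rmk}

\section{Proof of Theorem~\ref{thm:sites}: grids of a $Y$-site}
\label{sec:sites}
We recall the results of Kondo and Yasuda that we need, define
constructibility for a site, and deduce Theorem~\ref{thm:sites}. The
definitions of $Y$-sites, grids and edge objects are in
\cite[Section 5]{KY}.

\subsection{Constructible sites}
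Let $(\cC,J)$ be a small $Y$-site with collection of coverings
$\cT(J)$, and let $X$ be an object. Let $(Y_i\to X)_{i\in I(X)}$
represent the isomorphism classes of Galois coverings of $X$ in
$\cT(J)$. Write $i\le j$ if there is an $X$-morphism $Y_j\to Y_i$, and
set $G_i=\Aut_X(Y_i)$. We use the following facts.
\begin{enumerate}
\item[(a)] \cite[Section 4]{KY} The poset $I(X)$ is directed, and every
covering of $X$ is dominated by some $Y_i$. For $k\ge i$, the group
$G_k$ acts transitively on $\Hom_X(Y_k,Y_i)$. All stabilizers equal one
normal subgroup $U_i$, and $G_k/U_i\cong G_i$. Composition with an
$X$-morphism $Y_l\to Y_k$ is a bijection
$\Hom_X(Y_k,Y_i)\to\Hom_X(Y_l,Y_i)$. A Galois covering is Galois over
any intermediate object.
\item[(b)] \cite[Section 19.2]{KY} A grid exists if and only if there
are $X$-morphisms $f_{ji}\colon Y_j\to Y_i$, for $i\le j$, with
$f_{ji}f_{kj}=f_{ki}$.
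\item[(c)] \cite[Section 19.3]{KY} A grid is {\it pinned at $X$} by
choosing an edge object and an isomorphism of its image with $X$. A
pinned grid makes $(G_i)$ into a system $G(X)$. The isomorphism classes
of all grids pinned at $X$ are then in bijection with $\Rlim G(X)$.
\item[(d)] \cite[Section 19.4]{KY} If $\Rlim G(X)$ is trivial for all
edge objects $X$ of a grid, then its fiber functor is an equivalence.
\end{enumerate}

Set $U_F=\bigcap_{i\in F}U_i\subset G_k$ for large $k$. Supports and
constructions are defined in terms of these subgroups alone, so they
make sense without a grid. If a grid exists, they agree with the
notions for $G(X)$.

\begin{defn}\label{defn:site}
The site is {\it constructible at $X$} if $I(X)$ is constructible. It
is {\it constructible} if it is so at every object.
\end{defn}

In a forcing extension we keep $\cC$ and $\cT(J)$ and take the topology
they generate. The axioms for $Y$-sites and for grids can be written
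with quantifiers over objects and morphisms only, so they are absolute.

\subsection{Existence of a grid}
\begin{lem}\label{lem:grid}
If the site is constructible at $X$, then it has a grid.
\end{lem}
\begin{proof}
For finite $E\subset I(X)$ and an upper bound $k$ of $E$, set
\[
\pi(E)=\Big(\prod_{i\in E}\Hom_X(Y_k,Y_i)\Big)\Big/G_k .
\]
By (a), this is canonically independent of $k$. For $i\notin F$, each
fiber of $\pi(F\cup\{i\})\to\pi(F)$ is the set of $U_F$-orbits in
$\Hom_X(Y_k,Y_i)$. Let $F=\sigma(i)$ and
$F\subset F'\subset\{j\mid j\prec i\}$. Then $U_iU_F=U_iU_{F'}$, so
$U_F$ and $U_{F'}$ have the same orbits. Hence
\[
\pi(F'\cup\{i\})=\pi(F\cup\{i\})\times_{\pi(F)}\pi(F').
\]
The recursion in the proof of Lemma~\ref{lem:extend} now gives a
compatible family $c_E\in\pi(E)$.

For $i<j$, the class $c_{\{i,j\}}$ has a unique representative of the
form $(f_{ji},\id_{Y_j})$. Set $f_{ii}=\id$. For $i<j<k$, the class
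$c_{\{i,j,k\}}$ is represented by $(f_{ki},f_{kj},\id)$. It projects to
$c_{\{i,j\}}$, whose representatives are the pairs $(f_{ji}g,g)$. So
$f_{ki}=f_{ji}f_{kj}$, and (b) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sites}}
\subsubsection{Part (1)}
Fix a grid, using Lemma~\ref{lem:grid}. We denote an edge object and
its image in $\cC$ by the same letter. Let $Y\to X$ be a morphism of
edge objects that is a Galois covering. By (a), the Galois coverings of
$X$ that dominate $Y$ are cofinal in both $I(X)$ and $I(Y)$. On them,
$G(Y)$ is the system of kernels of the maps to $\Aut_X(Y)$. By
Lemma~\ref{lem:kernel}, $G(X)$ is of product type if and only if $G(Y)$
is.

The same holds for any morphism $Y\to X$ of edge objects, because some
edge object above $Y$ is Galois over both $X$ and $Y$. Any two edge
objects are dominated by a third. So all the systems $G(X)$ are of
product type, and the site is constructible by
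Proposition~\ref{prop:product}. All $\Rlim G(X)$ are trivial. The grid
is therefore unique by (c), and the fiber functor is an equivalence by
(d). Constructibility persists in forcing extensions, so these
conclusions do too.

\subsubsection{Parts (2) and (3)}
Fix a grid $\cC_0$ pinned at $X$, and suppose that $G=G(X)$ is not of
product type. Let $\Lambda$ be the set of ways to pin $\cC_0$ at $X$.
This set is unchanged by forcing. By (c), we have
\begin{equation}\label{eq:bound}
|\Rlim G|\le|\Lambda|
\end{equation}
in any extension in which the grid is unique up to isomorphism. Under
the hypotheses of (2), this contradicts Proposition~\ref{prop:many}.

For (3), choose $\gamma$ such that the given condition holds in
$V_\gamma$. Apply Lemma~\ref{lem:reflection} with $N$ containing the
site and the pinned grid. The transitive collapse gives a $Y$-site with
a pinned grid whose system $G^N$ is critical. This site satisfies the
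given $\Sigma_1$ condition in every forcing extension. So
\eqref{eq:bound} holds for it in every forcing extension, which
contradicts Proposition~\ref{prop:cohen}.
\qed

\section{Examples}\label{sec:examples}
We recover the cardinality conditions, explain the relation with the
Whitehead problem, and separate the uniqueness of a grid from the
equivalence of categories.

\subsection{The cardinality conditions}
If all $G_i$ are finite, then the images of the $U_F$ in $G_E$, for
$F\subset X$, have a least member. So every well-ordering of $I$ gives
a construction. If $I$ has a countable cofinal subset, list that subset
first, in type at most $\omega$. Each of its elements is supported by
its finitely many predecessors. Each later element is supported by one
upper bound from the subset. So Theorem~\ref{thm:sites}(1) covers both
conditions of \cite{KY}.

\subsection{The Whitehead problem}\label{sec:whitehead}
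Let $A$ be an abelian group whose countable subgroups are free, and let
$(A_i)_{i\in I}$ be its finitely generated pure subgroups. Let $R$ be
$\Z$ or $\widehat\Z$, and set $G_i=\Hom(A_i,R)$. For $X\subset I$, let
$A_X$ be the pure closure of $\sum_{i\in X}A_i$. Then
$G_E=\Hom(A_E,R)$, and $\Rlim G|X=\Ext^1(A_X,R)$ by
\cite[Section 4]{Jen}.

\begin{lem}
The system $G$ is of product type if and only if $A$ is free.
\end{lem}
\begin{proof}
If $A$ is free, then each $A_i$ is a direct summand and
$\varprojlim G$ is a power of $R$. Conversely, take a construction of
$I$. Fix $i$, and set $Z=\{j\mid j\prec i\}$ and
$Q_F=A_{F\cup\{i\}}/A_F$. The group $Q_F$ is free of finite rank, and
the image of $A_i$ has finite index in it. So the image of $U_F$ in
$G_i$ is identified with $\Hom(Q_F,R)$. For
$\sigma(i)\subset F\subset Z$, the map $Q_{\sigma(i)}\to Q_F$ thus
becomes bijective under $\Hom(-,R)$. It is bijective, since $R$ is
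faithfully flat. Hence $A_{Z\cup\{i\}}/A_Z=\varinjlim Q_F$ is free for
every $i$, and $A$ is free.
\end{proof}

For $R=\Z$, the map $\Ext^1(A,\Z)\to\Ext^1(A_X,\Z)$ is surjective. So
Theorem~\ref{thm:L} contains Shelah's theorem that Whitehead groups are
free under $V=L$. Under Martin's axiom with $2^{\aleph_0}>\aleph_1$
there is a non-free Whitehead group \cite{Sh74}, and the conclusion of
Theorem~\ref{thm:L} fails.

For $R=\widehat\Z$, all groups $\Ext^1(A_X,R)$ vanish, because
$\widehat\Z$ is cotorsion. Taking for $A$ the non-free group
$\Z^\omega$, we see that countability is needed in
Theorem~\ref{thm:L}, and that forcing is needed in
Theorem~\ref{thm:main}.

\subsection{An equivalence with non-trivial derived limit}
\label{sec:coherent}
Let $G_\alpha=\bigoplus_{\beta<\alpha}\Z$ for $\alpha<\omega_1$. The
limit $H=\bigoplus_{\beta<\omega_1}\Z$ is a prodiscrete group that maps
onto each $G_\alpha$. By \cite[Section 12]{KY}, $H$ is the absolute
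Galois group of a $Y$-site whose fiber functor is an equivalence.

There are injections $e_\alpha\colon\alpha\to\Z$ any two of which
differ at only finitely many points of their common domain
\cite[proof of Theorem II.5.9]{Kun}. The cosets $e_\alpha+G_\alpha$
form a $G$-torsor. An element of its limit would be a finite-to-one
function $\omega_1\to\Z$, which cannot exist. So $\Rlim G$ is not
trivial, and the site is not constructible. This answers in the
negative the question at the end of \cite[Section 19.4]{KY}, whether
local prodiscreteness implies triviality of the first derived limit.

\section{Higher derived limits}\label{sec:higher}
For abelian systems, absolute vanishing in one degree implies absolute
vanishing in all higher degrees.

\subsection{}
\begin{cor}
Let $G$ be a system of countable abelian groups and let $n\ge1$. If
$R^n\varprojlim G=0$ in every forcing extension, then
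$R^m\varprojlim G=0$ in every forcing extension for all $m\ge n$.
\end{cor}
\begin{proof}
Set $C_E=P_E/G_E$. This is a system of countable abelian groups. The
system $(P_E)$ is flasque, so
$R^{m+1}\varprojlim G=R^m\varprojlim C$ for $m\ge1$ in every extension.
By induction and Theorem~\ref{thm:main}, it suffices to show that $C$
is of product type whenever $G$ is.

Fix a construction of $I$. The formula \eqref{eq:fiber} holds for $G$
and for $P$, and all maps involved are surjective. By the nine lemma it
holds for $C$. The first half of the proof of
Proposition~\ref{prop:product} uses only this formula, and shows that
$C$ is of product type.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS} J.~Bergfalk, C.~Lambie-Hanson, J.~\v{S}aroch,
{\it Whitehead's problem and condensed mathematics}, arXiv:2312.09122.

\bibitem{Car} O.~Caramello, {\it Topological Galois theory},
Adv.\ Math.\ {\bf 291} (2016).

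\bibitem{Chi} A.~Chigogidze, {\it Topological $\mathrm{AE}(0)$-groups},
Fund.\ Math.\ {\bf 167} (2001).

\bibitem{EM} P.~C.~Eklof, A.~H.~Mekler, {\it Almost free modules},
revised edition, North-Holland, 2002.

\bibitem{Emm} I.~Emmanouil, {\it Mittag-Leffler condition and the
vanishing of $\varprojlim^1$}, Topology {\bf 35} (1996).

\bibitem{Geo} R.~Geoghegan, {\it A note on the vanishing of $\lim^1$},
J.\ Pure Appl.\ Algebra {\bf 17} (1980).

\bibitem{Hod} W.~Hodges, {\it In singular cardinality, locally free
algebras are free}, Algebra Universalis {\bf 12} (1981).

\bibitem{Jech} T.~Jech, {\it Set theory}, third edition, Springer, 2003.

\bibitem{Jen} C.~U.~Jensen, {\it Les foncteurs d\'eriv\'es de
$\varprojlim$ et leurs applications en th\'eorie des modules},
Lecture Notes in Math.\ {\bf 254}, Springer, 1972.

\bibitem{KY} S.~Kondo, S.~Yasuda, {\it Sites whose topoi are the smooth
representations of locally prodiscrete monoids}, arXiv:1506.08023.

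\bibitem{Kun} K.~Kunen, {\it Set theory: an introduction to
independence proofs}, North-Holland, 1980.

\bibitem{LM} C.~Lambie-Hanson, R.~Momblona Rodr\'{\i}guez,
{\it Generalized Mittag-Leffler conditions and vanishing of higher
derived limits}, arXiv:2612.24255.

\bibitem{Lar} P.~B.~Larson, {\it The stationary tower}, University
Lecture Series {\bf 32}, Amer.\ Math.\ Soc., 2004.

\bibitem{Poi} B.~Poizat, {\it A course in model theory}, Springer, 2000.

\bibitem{Pul} A.~Pulita, {\it An uncountable Mittag-Leffler condition
with an application to non-archimedean locally convex vector spaces},
J.\ Th\'eor.\ Nombres Bordeaux {\bf 35} (2023).

\bibitem{Rog} M.~Rogers, {\it Toposes of topological monoid actions},
arXiv:2105.00772.

\bibitem{Sh74} S.~Shelah, {\it Infinite abelian groups, Whitehead
problem and some constructions}, Israel J.\ Math.\ {\bf 18} (1974).

\bibitem{Sh75} S.~Shelah, {\it A compactness theorem for singular
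cardinals, free algebras, Whitehead problem and transversals},
Israel J.\ Math.\ {\bf 21} (1975).

\bibitem{Ulr} D.~Ulrich, {\it The number of atomic models of
uncountable theories}, arXiv:1607.07833.

\end{thebibliography}

\end{document}
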